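\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{{\cal E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Exact threshold exponent for surface solitons in Fibonacci nonlinear photonic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the power needed to form a discrete soliton within $N$ guides of the edge of a semi-infinite, nonlinear (Kerr) waveguide array of the Fibonacci type. For solitons in the total internal reflection gap, we prove that this threshold lies between two constant multiples of $N^{-\nu}$, and we obtain $\nu>1$ in closed form. The law holds for every nonzero quasiperiodic strength, every termination of the array and both signs of the nonlinearity. It is realized by linearly stable solitons, held by a barrier that confines them over any propagation distance. We also examine the asymmetry between focussing and defocussing arrays. On the first guide the ratio of their thresholds grows linearly with the quasiperiodic strength, but the exponents coincide, and at low power one case becomes a rescaled copy of the other.
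\end{abstract}

\maketitle

\section{INTRODUCTION}

A one-dimensional periodic array of Kerr waveguides supports bulk solitons of arbitrarily small power~\cite{Weinstein}, while a soliton at its edge requires a finite power~\cite{Makris}. Numerically, this threshold decreases as the soliton is moved into the array~\cite{MVK}. Quasiperiodic arrays have a very different linear limit: the Fibonacci chain has a Cantor spectrum and critical modes, organized by a trace map~\cite{KKT,KST,Suto,DGY}. Multifractal exponents of its modes have been derived perturbatively for strong modulation, and exactly for the central mode of the off-diagonal chain~\cite{Mace}. With nonlinearity, solitons were found numerically in Refs.~\cite{JR,TKKK}. Takahashi et al.~\cite{TKKK} also proved that there is a forbidden region of parameters, which in our notation gives $P\ge\mu$ for a mode of power $P$ detuned by $\mu$ from the linear spectrum.

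Concerning the interplay of quasiperiodicity and boundaries, Mart\'inez and Molina~\cite{MM} computed families of surface solitons in truncated Fibonacci and Aubry-Andr\'e arrays. Their main finding was a strong asymmetry between focussing and defocussing media. They also observed that a single-guide input is trapped more easily at the edge than in the bulk. These results are numerical and concern the outermost guides. We are not aware of an earlier law, rigorous or heuristic, for the crossover from surface to bulk in a quasiperiodic array.

In this work we derive that law for the Fibonacci array of strength $\epsilon\ne0$. Let $P_{th}(N)$ be the infimum of the powers of all total internal reflection (TIR) solitons with at least half of their power in the first $N$ guides. Put $y=(1+\sqrt{25+4\epsilon^2})/2$, and define $\Lambda,\Gamma>1$ by
\begin{align}
\Lambda+\Lambda^{-1}&=2y+1,\label{Lam}\\
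\Gamma+\Gamma^{-1}&=y^2+y-\tfrac32\nonumber\\
&\quad+\sqrt{(y^2+y-\tfrac32)^2-6(2y+3)}.\label{Gam}
\end{align}
We find that there are constants $c,C>0$, depending only on $\epsilon$, such that for all large $N$
\be
cN^{-\nu}\le P_{th}(N)\le CN^{-\nu},\quad
\nu=\frac{\ln(\Gamma/\Lambda)}{2\ln\varphi},\label{main}
\ee
where $\varphi$ is the golden mean. The bound $P\ge\mu$ is improved at small detuning to the optimal one,
\be
P\ge c\mu^{\beta},\qquad \beta=\ln(\Gamma/\Lambda)/\ln\Lambda<1.\label{beta}
\ee
The number $\Lambda$ is the known band-edge multiplier of the trace map~\cite{KST}. The new ingredients are $\Gamma$, which governs the Kerr energy, and a pinning barrier that remains a fixed fraction of the binding energy however broad the soliton is.

This paper is organized as follows. In Sec.~II we describe the array and obtain its scaling at the edge of the linear spectrum. In Sec.~III we prove Eqs.~(\ref{main}) and (\ref{beta}) and the linear stability of the solitons. Section~IV treats their dynamics, Sec.~V compares the two signs of the nonlinearity, and Sec.~VI concludes the paper.

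\section{MODEL}

Let us consider the dimensionless coupled-mode equations of Ref.~\cite{MM},
\begin{align}
&i\frac{dA_n}{d\xi}+(HA)_n+\sigma|A_n|^2A_n=0,\label{dnls}\\
&(HA)_n=A_{n+1}+A_{n-1}+\delta_nA_n,\nonumber
\end{align}
for $n\ge1$, with $A_0=0$. Here $\delta_n=0$ on guides of type $a$, $\delta_n=\epsilon$ on guides of type $b$, and $\sigma=+1$ ($-1$) for a focussing (defocussing) medium. The map $A_n\to(-1)^nA_n^*$ reverses the signs of both $\sigma$ and $\epsilon$. We therefore set $\sigma=1$ and allow either sign of $\epsilon$. Throughout, $c$ and $C$ are positive constants that depend only on $\epsilon$, and $X\asymp Y$ means $cY\le X\le CY$.

\subsection{Substitutional arrays}

The words $s_{-1}=b$, $s_0=a$, $s_{k+1}=s_ks_{k-1}$ have lengths $F_k\asymp\varphi^k$ and converge to $s_\infty=abaababa\ldots$, the array of Ref.~\cite{MM}. We call Fibonacci any array whose finite segments all occur in $s_\infty$, so every termination is included. A semi-infinite array is regarded as half of a two-sided one, with the field extended by zero. We use three standard facts~\cite{words}.

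(i) For each $k\ge0$, a two-sided array splits into blocks $s_k$ and $s_{k-1}$, themselves in Fibonacci order. We call them the blocks of level $k$, and their last guides the nodes.

(ii) Every segment of length $L$ recurs within any $CL$ consecutive guides.

(iii) For $k\ge1$, $s_k=\pi_kw_k$, where $\pi_k$ is a palindrome and $w_k=ab$ ($ba$) for odd (even) $k$. The cube $s_k^3$ occurs for $k\ge2$. Also $s_{k-1}s_k=\pi_{k+1}w_k$.

Let a bar denote reversal. By (iii), the two arrays $\omega^w=\bar s_\infty ws_\infty$, with $w=ab$ or $ba$ on the guides $-1,0$, are Fibonacci. They differ by one flip and are mirror images of each other. Since $\pi_{k+2}=\pi_{k+1}\bar w_k\pi_k$, the palindrome
\be
W_k=\pi_{k+1}\,\bar w_k\,\pi_k\,w_k\,\pi_{k+1}\label{W}
\ee
occurs in $\omega^{w_k}$, with the displayed $w_k$ on the guides $-1,0$. This segment will be our trap.

\subsection{Power and energy}

The top $\lambda_*$ of the spectrum of $H$ is the same for all Fibonacci arrays. Equation (\ref{dnls}) conserves the power $P=\sum|A_n|^2$ and the energy $\E=K-Q/2$, where
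\[
K=\langle A,(\lambda_*-H)A\rangle\ge0,\qquad Q=\textstyle\sum|A_n|^4 .
\]
Subscripts will restrict these sums to sets of guides. A TIR soliton is a solution $A_ne^{i\lambda\xi}$ with $0<P<\infty$ and $\mu=\lambda-\lambda_*>0$. It satisfies
\be
K+\mu P=Q.\label{id}
\ee

On a two-sided array, the linear equation $Hu=\lambda_*u$ has a strictly positive solution $\psi$~\cite{Teschl}. With $v=A/\psi$, summation by parts gives
\be
K=\sum_n\psi_n\psi_{n+1}|v_{n+1}-v_n|^2.\label{gs}
\ee
For a block $B$ between the nodes $p$ and $p'$, let $K_B$ be the part of this sum with $p\le n<p'$, and let $r_B=\sum_{p\le n<p'}(\psi_n\psi_{n+1})^{-1}$ be the `resistance' of the block.

\subsection{Edge of the linear spectrum}

Let $M_k$ be the transfer matrix of $s_k$ at $\lambda_*$, acting on $(u_{p+1},u_p)$. Put $x_k=\tr M_k$ and $D_k=(M_k)_{21}$. The solution with $u_p=0$, $u_{p+1}=1$ is $u_n=\psi_p\psi_n\sum_{p\le i<n}(\psi_i\psi_{i+1})^{-1}$, so it is positive for $n>p$, and
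\be
D_k=\psi_p\psi_{p'}r_B>0.\label{res}
\ee
After two and three copies of $s_k$ it equals $x_kD_k$ and $(x_k^2-1)D_k$. Hence $x_k>1$ for $k\ge2$.

From $M_{k+1}=M_{k-1}M_k$ and the Cayley-Hamilton theorem, $M_{k+2}=x_{k+1}M_k-M_{k-1}^{-1}$. Thus
\begin{align}
x_{k+2}&=x_{k+1}x_k-x_{k-1},\label{tm}\\
D_{k+2}&=x_{k+1}D_k+D_{k-1}.\label{Drec}
\end{align}
The map (\ref{tm}) has the invariant $x_{k+1}^2+x_k^2+x_{k-1}^2-x_{k+1}x_kx_{k-1}=4+\epsilon^2$, and its orbit is bounded for any point of the spectrum~\cite{Suto}.

The orbit approaches a two-cycle~\cite{KST,DGY}, as the following short argument shows. The differences $\Delta_k=x_{k+2}-x_k$ obey
\[
\Delta_k+\Delta_{k-2}=(x_k+1)\Delta_{k-1}.
\]
So $|\Delta_k|$ is a bounded convex sequence, and is therefore nonincreasing. This gives $|\Delta_{k-1}|\le2|\Delta_{k-2}|/(x_k+1)$. For $k\ge4$ we have $x_kx_{k-1}>2$ by Eq.~(\ref{tm}), so one of any two consecutive traces exceeds $\sqrt2$, and $\Delta_k$ decays exponentially. The limits $x$ and $x'$ of the even and odd traces are then fixed by Eq.~(\ref{tm}) and the invariant:
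\be
x+x'=xx'=y+1.\label{cycle}
\ee

We need a simple extension of the Perron-Frobenius theorem. Let $T$ be a primitive matrix with Perron root $\Theta$, and let $V_{j+1}=T_jV_j$ be nonzero, nonnegative vectors. Suppose that $T_j=[1+O(\kappa^j)]T$ entry by entry, with $\kappa<1$. Then $\Theta^{-j}V_j$ converges exponentially to a positive multiple of the Perron vector. Indeed, its projection on the left Perron vector is a convergent product, and $V_{j+i}=[1+O(\kappa^j)]T^iV_j$ uniformly in $i$; one takes $i\approx j$.

This applies to two steps of Eq.~(\ref{Drec}). For even $k$ it gives $D_{k+2}/D_k\to\Omega$ and $D_{k+1}/D_k\to\rho$, with
\be
\Omega-x=1/\rho,\qquad\Omega-x'=\rho/\Omega.\label{rho}
\ee
Multiplying these, we get $(\Omega-1)(\Omega^2-y\Omega+1)=0$. Since $\Omega>x\ge1$,
\[
\Omega+\Omega^{-1}=y,\qquad D_k\asymp\Omega^{k/2}.
\]

Next we decimate the array, as in Ref.~\cite{AS}. A solution on a block is determined by its values $X,Y$ at the left and right nodes. At the inner node of $s_{k+1}=s_ks_{k-1}$ it equals
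\be
Z=(D_{k-1}X+D_kY)/D_{k+1}.\label{Z}
\ee
Define the flux $I_p=u_{p+1}-mu_p$, with a constant $m$ to be chosen. At the two ends of $s_k$,
\be
I_p=\frac{Y-e_kX}{D_k},\qquad I_{p'}=\frac{f_kY-X}{D_k},\label{flux}
\ee
where $e_k=(M_k)_{22}+mD_k$ and $f_k=x_k-e_k$. Computing $I_p$ from both $s_k$ and $s_{k+1}$ gives
\[
e_k/D_k-e_{k+1}/D_{k+1}=D_{k-1}/(D_kD_{k+1}).
\]
The right side is summable, so we can choose $m$ such that $e_k/D_k\to0$. Then $e_k=D_k\sum_{i\ge k}D_{i-1}/(D_iD_{i+1})$. Hence $e_k$ and $f_k$ converge along each parity of $k$, and the limits of $e_k$ are positive.

For consecutive blocks $s_i,s_l$ with node values $X,Z,Y$, continuity of the flux reads
\be
X/D_i+Y/D_l=(f_i/D_i+e_l/D_l)Z.\label{match}
\ee
It follows that the values of $\psi$ at neighboring nodes of any level are comparable, with constants independent of the level.

\subsection{Moments of the edge state}

For $q=2,4$, let $S_k(X,Y)=\sum_{p<n\le p'}u_n^q$ on the block $s_k$. This is a form of degree $q$. We have $S_{-1}=S_0=Y^q$ and
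\be
S_{k+1}(X,Y)=S_k(X,Z)+S_{k-1}(Z,Y).\label{Srec}
\ee
The recursion acts on the coefficients of $(S_k,S_{k-1})$ by a nonnegative matrix. Every coefficient reaches the $Y^q$ coefficient of the longer block in at most two steps, and that one feeds all the coefficients of the longer block, including itself. So the matrix is primitive, and the coefficients of $S_k$ grow as $\Theta_q^{k/2}$, where $\Theta_q$ is the Perron root of the limiting two-step map $T$.

To find $\Theta_q$, let
\[
L=\begin{pmatrix}1&0\\ 1/\Omega&1/\rho\end{pmatrix},\qquad
R=\begin{pmatrix}1/\Omega&1/\rho\\0&1\end{pmatrix}.
\]
Let $L',R'$ be the same matrices with $\rho/\Omega$ in place of $1/\rho$, and put $U=LR^{-1}$, $U'=L'R'^{-1}$. Write $S\circ G$ for the form $S$ evaluated at $G(X,Y)^{\rm T}$. Then
\begin{align*}
T(S,\tilde S)=\big(&S\circ LL'+S\circ R'+\tilde S\circ RL',\\
&S\circ L+\tilde S\circ R\big),\\
T^{-1}(S,\tilde S)=\big(&S\circ R'^{-1}-\tilde S\circ U',\\
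&\tilde S\circ R^{-1}+\tilde S\circ U'U-S\circ R'^{-1}U\big).
\end{align*}
The map $S\mapsto S\circ G$ has trace $(\det G)^{q/2}h_q(\tr G/\sqrt{\det G})$, with $h_2(\tau)=\tau^2-1$ and $h_4(\tau)=\tau^4-3\tau^2+1$.

The three matrices in the diagonal terms of $T^{\pm1}$ have eigenvalues $1$ and $\Omega^{\mp1}$. The mixed products that enter $\tr T^{\pm2}$ have determinant $\Omega^{\mp2}$, and by Eqs.~(\ref{cycle}) and (\ref{rho}),
\begin{align*}
\Omega\tr(LL'R')&=\Omega^{-1}\tr(R^{-1}U'U)=1+x,\\
\Omega\tr(LRL')&=\Omega^{-1}\tr(R'^{-1}UU')=1+x'.
\end{align*}
Also $\det T=(\det R\det R')^{q(q+1)/2}=\Omega^{-q(q+1)}$. Therefore $\hat T=\Omega^{q/2}T$ has unit determinant, and
\begin{align*}
\tr\hat T^{\pm1}&=3h_q(\sqrt{y+2}),\\
\tr\hat T^{\pm2}&=3h_q(y)+2h_q(1+x)+2h_q(1+x').
\end{align*}

Half of the $2q+2$ eigenvalues can be written down at once. For $0\le i\le q$, the forms $Y^{q-i}I_{p'}^i-X^{q-i}I_p^i$ telescope, so they solve Eq.~(\ref{Srec}). Multiplied by $\Omega^{ik/2}$, they converge to an eigenvector of $\hat T$ with eigenvalue $\Omega^{q/2-i}$. For $i<q$ this vector is nonzero because of its $X^q$ term. For $i=q$ it could vanish only if $e_k,f_k\to1$, which would force $x=x'=2$ and $\epsilon=0$. These eigenvalues have unit product, and they contribute $h_q(\sqrt{y+2})$ and $h_q(y)$ to the above traces.

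The other $q+1$ eigenvalues thus have unit product and power sums with $p_1=p_{-1}$ and $p_2=p_{-2}$. By Newton's identities they consist of $1$ and $q/2$ reciprocal pairs. For $q=2$, $p_1=2y+2$, and the pair is $\Lambda^{\pm1}$. For $q=4$, Eq.~(\ref{cycle}) gives
\begin{align*}
p_1&=2y^2+2y-2,\\
p_2&=4y^4+8y^3-8y^2-36y-30.
\end{align*}
The sums $\zeta_1,\zeta_2$ of the two pairs obey $\zeta_1+\zeta_2=p_1-1$ and $\zeta_1^2+\zeta_2^2=p_2+3$. They are therefore the roots of
\[
\zeta^2-(2y^2+2y-3)\zeta+6(2y+3)=0.
\]
For $y\ge3$ both roots are positive, and the larger is $\Gamma+\Gamma^{-1}$. Since $\Lambda>\Omega$ and $\Gamma>\Omega^2$, we conclude that $\Theta_2=\Lambda/\Omega$ and $\Theta_4=\Gamma/\Omega^2$. On any block $B$ of level $k$, with $\psi$ normalized to $1$ at one of its nodes,
\be
r_B\asymp\Omega^{\frac k2},\quad
\sum_B\psi^2\asymp\Big(\frac{\Lambda}{\Omega}\Big)^{\frac k2},\quad
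\sum_B\psi^4\asymp\Big(\frac{\Gamma}{\Omega^2}\Big)^{\frac k2}.\label{scal}
\ee

The Cauchy-Schwarz inequality gives $\Theta_2^2\le\varphi^2\Theta_4$, that is, $\Gamma\ge\Lambda^2/\varphi^2$. Equations (\ref{Lam}) and (\ref{Gam}) give $\Lambda>\varphi^4$ and $\Gamma<\Lambda^2$. Hence $\nu>1$ and $1/2<\beta<1$. At $\epsilon=0$ the formulas reduce to $\Lambda=\varphi^4$ and $\Gamma=\varphi^6$, the values for a uniform chain.

\section{SURFACE SOLITONS}

We prove two statements for every semi-infinite Fibonacci array with $\epsilon\neq0$.

(A) Every TIR soliton obeys $P\ge c\mu^\beta$. If at least half of its power lies in the first $N$ guides, then $P\ge cN^{-\nu}$.

(B) For each $0<\theta\le1/2$ there is a constant $C_\theta$ with the following property. Let $0<P\le1$, and take any stretch of at least $C_\theta P^{-1/\nu}$ consecutive guides. Then there is a positive, linearly stable TIR soliton of power $P$ with less than $\theta P$ outside the stretch. Its detuning is $\mu\asymp P^{1/\beta}$.

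Equation (\ref{main}) follows from (A) and from (B) applied to the first $N$ guides. Statement (B) also shows that the exponent in Eq.~(\ref{beta}) is optimal.

\subsection{Minimum power}

We begin with a resistance estimate of the kind used on fractals~\cite{Kigami}. Let $B$ be a block of level $k$, and $B^*$ its union with its two neighbors. By Eq.~(\ref{gs}), any two values of $v$ in $B^*$ differ by at most $(Cr_BK_{B^*})^{1/2}$. Also $\min_B|v|^2\le P_B/\sum_B\psi^2$. With Eq.~(\ref{scal}), this gives
\begin{align}
\max_{B^*}|v|^2&\le Cr_B\big(K_{B^*}+\Lambda^{-k/2}P_B\big),\label{sup}\\
Q_{B^*}&\le C\Gamma^{k/2}\big(K_{B^*}+\Lambda^{-k/2}P_B\big)^2.\nonumber
\end{align}
Let $J$ be a half-line or the whole line. Summing over the blocks inside $J$, we get $Q_J\le C\Gamma^{k/2}(K+\Lambda^{-k/2}P_J)^2$. We choose $\Lambda^{k/2}\asymp P_J/K$ if $P_J\ge K$, and use $Q_J\le P_J^2$ otherwise. Since $\Gamma=\Lambda^{1+\beta}$, the result is the Gagliardo-Nirenberg inequality
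\be
Q_J\le CP_J^{1+\beta}K^{1-\beta}.\label{GN}
\ee
In particular, any field with $K\le Q$ satisfies
\be
K\le Q\le CP^{1+1/\beta}.\label{apriori}
\ee
By Eq.~(\ref{id}) this applies to TIR solitons, and it gives $\mu\le CP^{1/\beta}$.

The surface enters through $v_0=0$. Take the least $k$ with $F_{k-1}\ge N$. The first $N$ guides lie in at most two blocks of level $k$, and there $|v|^2\le Cr_BK$. Hence
\[
P_{[1,N]}\le C\Lambda^{k/2}K\le CN^{\nu/\beta}K.
\]
If $P_{[1,N]}\ge P/2$, Eq.~(\ref{apriori}) now gives $P\ge cN^{-\nu}$. This proves (A), with no assumption on the shape or stability of the soliton.

\subsection{Binding energy}

Let $-g(P)P$ be the infimum of $\E$ at power $P$ on a two-sided array. Fields of finite support suffice, so $g$ is the same for all Fibonacci arrays. Equation (\ref{GN}) gives $g\le CP^{1/\beta}$.

For the converse, take a field that solves the linear equation inside each block of level $k$. The operator $\lambda_*-H$ then gives only the flux jumps at the nodes, and for real node values
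\be
K=\sum_{\rm blocks}(e_iX^2-2XY+f_iY^2)/D_i,\label{Kblock}
\ee
with $i=k$ or $k-1$. With a single nonzero node value, the growth rates of Sec.~II\,D give
\[
\E\le\Lambda^{-k/2}P\,\big[C-cP(\Gamma/\Lambda)^{k/2}\big].
\]
We choose the least $k$ for which the bracket is below $-1$. For $P\le1$, with a level $j$ chosen so that $P\asymp(\Lambda/\Gamma)^{j/2}$, this shows that
\be
g\asymp P^{1/\beta}\asymp\Lambda^{-j/2},\qquad F_j\asymp P^{-1/\nu}.\label{g}
\ee

From here on $P$ is fixed and $g=g(P)$. Fields of power $P$ with $\E\le0$ have $K,Q\le CgP$, by Eq.~(\ref{apriori}). Since $K\ge0$, we have $\E(\sqrt s\,A)\le s^2\E(A)$ for $s\ge1$. Hence every field of power $P'\le P$ obeys
\be
\E\ge-gP'^2/P.\label{sub}
\ee

We now cut fields into pieces by the IMS method~\cite{CFKS}. If $\sum_i\chi_i^2=1$, then
\begin{align*}
&\sum_iK(\chi_iA)-K(A)\\
&\qquad=\sum_{i,n}(\chi_{i,n+1}-\chi_{i,n})^2\,{\rm Re}\,(A_n^*A_{n+1}).
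\end{align*}
We let one cutoff $\cos\vartheta$ give way to the next, $\sin\vartheta$, over a `ramp' of $\ell$ blocks of level $j$. In each block $\vartheta$ rises by $\pi/2\ell$, linearly in the resistance. The block contributes at most $C\ell^{-2}\max|v|^2/r_B$ to the right side. By Eq.~(\ref{sup}), for a field of power $P$ with $\E\le0$ and any disjoint ramps,
\be
\sum_iK(\chi_iA)\le K(A)+C\ell^{-2}gP.\label{IMS}
\ee

Given $0<\eta<1$, take a field with $\E\le-(1-\eta/2)gP$. Group the blocks into runs of $\ell$, and use every $\ell$th run as a ramp. For one of the $\ell$ possible offsets, the ramps carry at most $Q/\ell$ of the sum $Q$. For large $\ell$, depending only on $\eta$ and $\epsilon$, the energies of the pieces then add up to at most $-(1-\eta)gP$. Their powers add up to $P$, so some piece has an energy per unit power of at most $-(1-\eta)g$. Raising its power to $P$ only lowers this ratio. We obtain a trial field of power $P$, supported on at most $C_\eta F_j$ consecutive guides, with
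\be
\E\le-(1-\eta)gP.\label{trial}
\ee

\subsection{Pinning by flips}

Consider positive solutions $\psi^w$ on the two arrays $\omega^w$. For infinitely many $k$, the guide $0$ separates two copies of $s_k$. Equation (\ref{match}) then bounds $\psi^w_{F_k}$ by $x_k\psi^w_0$, and Eq.~(\ref{flux}) with $k\to\infty$ gives $I_0=0$. Thus $\psi^w_1=m\psi^w_0$ and, by mirror symmetry, $\psi^w_{-2}=m\psi^w_{-1}$. So the two solutions are proportional on $n\ge0$, and also on $n\le-1$. However, the equation at $n=0$ gives
\[
\psi^w_{-1}/\psi^w_0=\lambda_*-m-\delta_0,
\]
which differs by $\epsilon$ between the two arrays. For one of the two orders $w$ we can therefore normalize the solutions so that
\[
\psi^{\bar w}_n=\psi^w_n\ \ (n\le-1),\qquad
\psi^{\bar w}_n=t\psi^w_n\ \ (n\ge0),
\]
where $0<t<1$ depends only on $\epsilon$. Equation (\ref{gs}) then has the following consequence, valid for fields of any width. \emph{If a field on $\omega^w$ is multiplied by $t$ on $n\ge0$ and placed on $\omega^{\bar w}$, its $K$ does not increase.}

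Take $k$ with $w_k=w$, and an occurrence of $W_k$ in our array. Its `core' is the central $\pi_k$ together with one guide on each side. Let $O$ be the set of all guides outside the core. We claim that for small $\theta$, and $F_k/F_j$ large enough, every field of power $P$ satisfies
\be
P_O=\theta P\ \Longrightarrow\ \E\ge-(1-2\eta)gP,\label{barrier}
\ee
where $\eta=(1-t^2)\theta/8$.

We may assume that $\E\le0$. Cut the field off by a ramp inside each wing $\pi_{k+1}$. By Eq.~(\ref{IMS}), $K$ grows by at most $C\ell^{-2}gP$, and the field is now supported in $W_k$. As $W_k$ is a palindrome, we may suppose that at least half of $P_O$ lay to the right of the core. Place the field on $\omega^w$ and perform the flip just described. The resulting field $\tilde A$ satisfies
\begin{align*}
P(\tilde A)&\le(1-4\eta)P,\\
K(\tilde A)&\le K(A)+C\ell^{-2}gP,\\
Q(\tilde A)&\ge Q(A)-Q_O(A)\ge Q(A)-C\theta^{1+\beta}gP,
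\end{align*}
where the last step uses Eq.~(\ref{GN}) on both halves of $O$. Applying Eq.~(\ref{sub}) to $\tilde A$, we get
\[
\E(A)\ge-\big(1-4\eta+C\theta^{1+\beta}+C\ell^{-2}\big)gP.
\]
The gain $4\eta$ is linear in $\theta$. Choosing first $\theta$ small and then $\ell$ large gives Eq.~(\ref{barrier}).

\subsection{Existence and linear stability}

It suffices to prove (B) for small $\theta$. By (ii), we can choose $k$ of the required parity, with $F_k/F_j$ bounded in terms of $\theta$ and $\epsilon$, so that Eq.~(\ref{barrier}) holds and the core contains a copy of the trial field (\ref{trial}). By (ii) and Eq.~(\ref{g}), $W_k$ occurs in any stretch of $C_\theta P^{-1/\nu}$ guides.

Let $\E_0$ be the infimum of $\E$ over the fields on $n\ge1$ with power $P$ and $P_O\le\theta P$. Then $-gP\le\E_0\le-(1-\eta)gP$. A minimizing sequence has a subsequence that converges pointwise to a field $A$ of power $(1-d)P$. The core is finite, so the missing power comes from $O$. Hence $d\le\theta$, and $A/\sqrt{1-d}$ is admissible, which gives $\E(A)\ge(1-d)^2\E_0$.

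The energy splits asymptotically into that of $A$ and that of the remainder~\cite{BL}, and the latter is bounded by Eq.~(\ref{sub}). Thus
\[
\E_0\ge(1-d)^2\E_0-d^2gP .
\]
This implies $(1-\eta)(2-d)d\le d^2$, which forces $d=0$. The convergence is therefore strong, and $A$ is a minimizer. We may replace it by $|A|$.

By Eq.~(\ref{barrier}), the minimizer has $P_O<\theta P$. It is thus a local minimum of $\E$ at fixed power, and it solves $\lambda A=HA+A^3$ for some $\lambda$. It has no zeros, since a zero would spread to its neighbors. Its detuning obeys $\mu P=Q-K\ge-2\E_0\ge gP$. Together with (A), this gives $\mu\asymp P^{1/\beta}$.

Finally, the squared frequencies of linear perturbations form the spectrum of ${\cal L}_-{\cal L}_+$, with ${\cal L}_-=\lambda-H-A^2$ and ${\cal L}_+={\cal L}_--2A^2$. Since ${\cal L}_-A=0$ with $A>0$, we have ${\cal L}_-\ge0$. Minimality gives ${\cal L}_+\ge0$ on the orthogonal complement of $A$, which contains the range of ${\cal L}_-^{1/2}$. So ${\cal L}_-^{1/2}{\cal L}_+{\cal L}_-^{1/2}\ge0$. This operator has the same nonzero spectrum as ${\cal L}_-{\cal L}_+$, and all frequencies are real. This completes the proof of (B).

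\section{DYNAMICS}

We turn now to input beams that are not stationary. Consider any input of power $P$ with
\[
P_O<\theta P,\qquad\E<-(1-2\eta)gP .
\]
Such inputs form an open set among the fields of power $P$, and it contains the soliton. Power and energy are conserved, and $P_O$ is continuous in $\xi$. By Eq.~(\ref{barrier}), $P_O$ can never reach $\theta P$. Thus a power of order $N^{-\nu}$ suffices to keep any prescribed fraction, less than one, of a suitable beam in the first $N$ guides for all $\xi$.

The set of minimizers is also orbitally stable, by the argument of Cazenave and Lions~\cite{CL}. Take inputs that approach this set, and follow each for an arbitrary distance. When normalized to power $P$, the fields have energies that tend to $\E_0$ uniformly in $\xi$, so they cannot cross the barrier. The outputs therefore form a minimizing sequence, and by Sec.~III\,D they approach the set as well.

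\section{FOCUSSING AND DEFOCUSSING ARRAYS}

Let us fix $\epsilon>0$ and label the two media by $\sigma=\pm$. The defocussing one is represented by the focussing array of strength $-\epsilon$. Since $y$ is even in $\epsilon$, both have the same $\nu$ and $\beta$, and $P^+_{th}(N)/P^-_{th}(N)$ stays bounded above and below as $N\to\infty$. The asymmetry can be described more precisely in two limits.

\subsection{First guide}

For the termination $s_\infty$ and $\epsilon\to\infty$,
\be
P^+_{th}(1)/\epsilon\to1,\qquad P^-_{th}(1)\to1.\label{first}
\ee
The solitons in question have $|A_n|\le|A_1|$ and $(\lambda-|A_1|^2)A_1=A_2$. In the focussing case $\lambda>\lambda_*\ge\epsilon$, so $P\ge\epsilon-1$. In the other case $\lambda>\lambda_*\ge1$, because $aa$ occurs. If $P\le2$, the equation on the second guide gives $|A_2|\le2|A_1|/\epsilon$, and so $P\ge1-2/\epsilon$.

The upper bounds follow by continuation from $1/\epsilon=0$, as in Ref.~\cite{MA}. Fix $s>1$. In the focussing case, set $\lambda=s\epsilon$ and rescale $A$ by $\sqrt\epsilon$. In the other case, set $\lambda=s$ and divide the equations on the $b$ guides by $\epsilon$. Each limiting problem is solved by the amplitude $\sqrt s$ on the first guide alone. The Jacobians are invertible: the first is diagonal with entries $2s$, $-s$, $1-s$, and the second has spectrum in $\{2s,-s,-s\pm1,-1\}$, because $aaa$ does not occur.

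The implicit function theorem gives solitons of power $[s+o(1)]\epsilon$ and $s+o(1)$. They lie in the TIR gap for large $\epsilon$, since $\lambda_*\le\epsilon+2$ and $\lambda_*\le1+4/\epsilon$, respectively. Letting $s\to1$ proves Eq.~(\ref{first}).

\subsection{Low power}

At fixed $\epsilon$ there are constants $\kappa_1,\kappa_2>0$ such that, as $P\to0$,
\be
\frac{g_-(P)}{g_+(\kappa_2P)}\to\kappa_1,\qquad
\frac{g_\pm(P\Gamma/\Lambda)}{g_\pm(P)}\to\Lambda.\label{copy}
\ee

First, reversing $\epsilon$ exchanges $x$ and $x'$. To see this, let $k$ be even and let $u$ be the solution of Eq.~(\ref{res}) on $s_ks_{k-1}$, which has length $F$. The word $s_{k-1}s_k$ differs from it only in the last two letters. By Eq.~(\ref{match}), the entry $D$ of this second word is $f_{k-1}D_k+e_kD_{k-1}$. Hence
\[
1-\frac{f_{k-1}D_k+e_kD_{k-1}}{D_{k+1}}=\epsilon\,\frac{u_{F-1}}{u_F}.
\]
The limit of the left side depends only on the ordered pair $(x,x')$. The right side has the sign of $\epsilon$, and its modulus is at least $|\epsilon|/\lambda_*$. So the pairs for $\pm\epsilon$ differ, and by Eq.~(\ref{cycle}) they are exchanged.

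Second, $g$ can be computed from node values. Take a nonnegative field with $\E\le0$, and let $\bar A$ have the same values at the nodes of level $k=j-\ell$ and solve the linear equation between them. By Eq.~(\ref{gs}), $K(\bar A)\le K(A)$ and $|v-\bar v|^2\le r_BK_B$. Equations (\ref{scal}) and (\ref{g}) then give
\[
P(A-\bar A)\le C\Lambda^{-\ell/2}P,\quad Q(A-\bar A)\le C\Gamma^{-\ell/2}gP .
\]
Restricting the infimum to such interpolated fields thus changes $g$ by a factor that tends to $1$ as $\ell\to\infty$, uniformly in $P$.

For these fields, $K$ is given by Eq.~(\ref{Kblock}), while $P$ and $Q$ are sums of the forms $S_k$ and $S_{k-1}$. By Sec.~II, the rescaled coefficients converge along each parity of $k$. Up to three overall factors, their limits depend only on the limit of $(x_k,x_{k-1})$. We assign the same node values to level $k$ of the defocussing array and to level $k+1$ of the focussing one. As $k\to\infty$ through even values,
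\begin{align*}
P_-&=[c_2+o(1)]P_+,\qquad Q_-=[c_4+o(1)]Q_+,\\
K_-&=c_0K_++o(1)\Lambda^{-k/2}P_+ ,
\end{align*}
with positive constants $c_0,c_2,c_4$. For fixed $\ell$, the errors in the energy are $o(gP)$.

Multiplying the focussing field by $(c_4/c_0)^{1/2}$ makes the two energies proportional, up to these errors. We let $P\to0$ and then $\ell\to\infty$, and obtain the first limit in Eq.~(\ref{copy}), with $\kappa_1=c_0/c_2$ and $\kappa_2=c_4/(c_0c_2)$. The same comparison between levels $k+2$ and $k$ of one array has $c_0=1/\Omega$, $c_2=\Theta_2$ and $c_4=\Theta_4$, and it gives the second limit.

The two media therefore follow the same two-cycle, one Fibonacci generation apart. At low power, the asymmetry of their binding energies reduces to a change of the units of power and propagation constant.

\section{DISCUSSION}

We have determined the crossover from surface to bulk TIR solitons in the Fibonacci array, for all strengths and terminations. The threshold is positive at every depth and tends to zero in the bulk, so for these modes the surface is always `repulsive'. The exponent depends continuously on the strength. Equations (\ref{Lam})--(\ref{beta}) give $(\nu,\beta)\approx(1.11,0.54)$ for $|\epsilon|=1$ and $(1.55,0.65)$ for $|\epsilon|=3$, and $\nu\sim\ln|\epsilon|/(2\ln\varphi)$ for large $|\epsilon|$.

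In a uniform array, the elementary bounds $Q\le P^{3/2}K^{1/2}$ and $P_{[1,N]}\le N^2K$ give $P_{th}(N)\ge1/(\sqrt2N)$. Since $\nu>1$, any Fibonacci modulation, however weak, lowers the threshold by a factor that grows without bound with $N$. The asymmetry found in Ref.~\cite{MM} is of order $\epsilon$ on the first guide of a strongly modulated array, but it does not affect the exponents.

The constants in Eq.~(\ref{main}) have not been computed, and our estimates are not uniform as $\epsilon\to0$, where the flip factor $t$ ceases to provide a barrier. We have not treated the internal gaps or the Aubry-Andr\'e array. In particular, our results do not conflict with the easier trapping of a single-guide input at the edge seen in Ref.~\cite{MM}, since such an input can also excite surface modes in the internal gaps.

\end{document}
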